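\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem*{theoremnn}{Theorem}
\theoremstyle{definition}
\newtheorem*{examplenn}{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frm}{\mathfrak{m}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Zeroes}{Zeroes}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
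\DeclareMathOperator{\Image}{Im}

\begin{document}

\title{A Converse to the Cayley-Bacharach Theorem in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\ge 2$, and let $L$ be a line bundle on $X$. A finite set $Z\subseteq X$ has the \textit{Cayley-Bacharach property} with respect to $K_X+L$ if no section of $\OO_X(K_X+L)$ is non-zero at exactly one point of $Z$. Griffiths and Harris \cite{GH} found a general source of such sets: the property holds whenever $Z$ is the transverse zero-locus of a section of a rank $n$ vector bundle with determinant $L$. They also showed that on a surface there is no other source.

\begin{theoremnn}[\cite{GH}]
Let $n=2$, and suppose that $Z$ has the Cayley-Bacharach property with respect to $K_X+L$. Then $Z$ is the zero-scheme of a section of a rank two vector bundle with determinant $L$.
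\end{theoremnn}

\noi This converse has had many consequences, the best known being Reider's theorem \cite{Reider} on adjoint linear series. Its proof rests on the Serre construction, which is special to codimension two. In fact the statement is false in every dimension $n \ge 3$, as one sees from an argument of Debarre \cite{Debarre}.

\begin{examplenn}
Let $(X,\theta)$ be a very general polarized abelian variety of dimension $n\ge 3$ and type $(1,\ldots,1,n!)$. For $0<i<n$ the rational Hodge classes of codimension $i$ are spanned by $\theta^i$ \cite{Mattuck}, so the integral ones are the multiples of the indivisible class $\theta^i/i!$. Since $\int\theta^n/n!=n!$, every Chern number of a bundle $E$ other than $\int c_n(E)$ is divisible by $n!$. Riemann--Roch and Newton's identities then give
\[
\chi(E)\ \equiv\ \pm\,\frac{1}{(n-1)!}\int c_n(E) \pmod{\mathbf{Z}},
\]
so that $(n-1)!$ divides $\int c_n(E)$. Now any set of two or more points has the Cayley-Bacharach property with respect to $K_X=0$. But a set of $(n-1)!+1$ points is not the zero-scheme of a section of any bundle of rank $n$. \qed
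\end{examplenn}

Our main result is that in every dimension the failure can be confined to finitely many points, and that it disappears when each of these is blown up once. Such a blowing-up changes neither a neighborhood of $Z$ nor the adjoint linear series.

\begin{theoremalpha}\label{Thm.A}
For a non-empty finite set $Z\subseteq X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $Z$ has the Cayley-Bacharach property with respect to $K_X+L$.
\item[(ii)] There is a finite set $T\subseteq X$ disjoint from $Z$ such that the blowing-up $\mu:X'\lra X$ of $T$, with exceptional divisor $F$, carries a vector bundle $E$ of rank $n$ and a section $s\in\Gamma(X',E)$ with
\[
\det E\ =\ \mu^*L+F\ \ ,\ \ \Zeroes(s)\ =\ Z\ \text{ as schemes.}
\]
\end{enumerate}
\end{theoremalpha}

\noi No positivity or vanishing is assumed for $L$. We prove a more precise statement, Theorem \ref{Converse.Precise}. There $Z$ may be any finite local complete intersection scheme, and one prescribes in advance the linear relation on $H^0(K_X+L)$ that the residue theorem for $s$ is to produce.

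Here is the idea. One first enlarges $Z$ to a complete intersection $Z\sqcup W$ of high degree. This is the zero-locus of a section of a split bundle, which has too many zeroes and too large a determinant. By duality, the Cayley-Bacharach hypothesis produces a smooth divisor $D$ that contains $W$, misses $Z$, and whose class is exactly the surplus in the determinant. A single elementary transformation along $D$ then corrects both defects. To carry it out one needs a nowhere vanishing section of a sheaf of rank $n-1$ on the $(n-1)$-fold $D$. After twisting, a general section vanishes at only finitely many points, and these make up $T$.

The first of these steps is a form of the duality for linked schemes, in the spirit of Davis--Geramita--Orecchia \cite{DGO} and Tan \cite{Tan}; see also \cite{EGH}. The use of elementary transformations to construct bundles goes back to Maruyama \cite{Maruyama}. The additional observation is that the transformation can be chosen so as to absorb the unwanted zeroes.

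Our second result runs in the original direction. Ein and Lazarsfeld \cite{EL} extended the theorem of Griffiths--Harris to sections that vanish, away from $Z$, along an arbitrary ideal $\frb$. The conclusion then holds for those sections of $K_X+L$ that lie in the multiplier ideal $\JJ(\frb^n)$. They also gave a statement, essentially due to Sun \cite{Sun}, for finite loci defined by maximal minors, and they left open whether this too survives in the presence of excess components \cite[Remark 2.8]{EL}. We show that it does, with the same ideal, and for minors of any size.

Consider then a map of vector bundles $u:E^*\lra V$ on $X$, where
\[
\rank E=r+\ell\ \ ,\ \ \rank V=r+k\ \ ,\ \ k\ell=n .
\]
After transposing we may suppose that $\ell\ge k$. The locus where $u$ has rank $\le r$ is expected to be finite. We assume only that the $(r+1)\times(r+1)$ minors of $u$ generate an ideal
\[
\frb\cdot I_Z\ \ \text{ with }\ \ \frb+I_Z=\OO_X,
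\]
where $Z$ is a non-empty reduced finite set. Then $C_z=\coker u(z)$ has dimension $k$ for each $z\in Z$. Set $L=k\,(\det E+\det V)$.

\begin{theoremalpha}\label{Thm.B}
Fix a line bundle $A$ and a decomposition $Z=Z_1\sqcup Z_2$. Let $c_1$ be the dimension of the cokernel of the evaluation map
\[
H^0\big(S^{\ell-k}(\Lambda^kV)\otimes A\big)\lra\bigoplus_{z\in Z_1}(\det C_z)^{\otimes(\ell-k)}\otimes A(z),
\]
and let $c_2$ be the dimension of the cokernel of
\[
H^0\big(I_Z(K_X+L-A)\otimes\JJ(\frb^n)\big)\hookrightarrow H^0\big(I_{Z_2}(K_X+L-A)\otimes\JJ(\frb^n)\big).
\]
Then $c_2\le c_1$.
\end{theoremalpha}

\noi When $k=1$, $V$ and $A$ are trivial and $\frb=\OO_X$, this is \cite[Theorem 1.5]{EL}. When $r=0$ and $V=\OO_X$ it is \cite[Theorem C]{EL}. The proof follows the strategy of \cite{EL}, namely to remove the excess on a resolution and to realize a degeneracy locus as a zero-locus. It yields the same conclusion for an ideal that can be larger than $\JJ(\frb^n)$.

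We should say what is not achieved here. We do not determine when one can take $T=\varnothing$ in Theorem \ref{Thm.A} for $n\ge3$. Nor do we obtain a higher-dimensional form of Reider's theorem, or the improved bounds on degrees of irrationality asked about in \cite[Example 2.7]{EL}.

In \S1 we recall the facts about residues that we need, and carry out the linkage step. Theorem \ref{Thm.A} is proved in \S2, and Theorem \ref{Thm.B} in \S3. All varieties are defined over the complex numbers.

\section{Residues and Linkage}

In this section we express the Cayley-Bacharach property as a linear relation, and we show that every such relation is induced from a complete intersection.

Let $Z\subseteq X$ be a finite local complete intersection subscheme. Each local ring of $Z$ is Gorenstein, and so has a one-dimensional socle. These socles are the ideals of the subschemes of $Z$ of colength one. One says that $Z$ has the Cayley-Bacharach property with respect to $K_X+L$ if any section of $\OO_X(K_X+L)$ that vanishes on such a subscheme vanishes on $Z$.

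The dual space of $H^0\big(\OO_Z(K_X+L)\big)$ is a free module of rank one over $H^0(\OO_Z)$. We call a functional
\[
\rho:H^0\big(\OO_Z(K_X+L)\big)\lra\CC
\]
\textit{non-degenerate} if it generates this module, or equivalently if it is non-zero on each socle. A \textit{Cayley-Bacharach relation} on $Z$ is a non-degenerate functional that vanishes on the image of $H^0\big(X,\OO_X(K_X+L)\big)$.

\begin{lemma}\label{Relation.Lemma}
The scheme $Z$ has the Cayley-Bacharach property with respect to $K_X+L$ if and only if it carries a Cayley-Bacharach relation.
\end{lemma}

\begin{proof}
Let $U$ be the image of the restriction map. The property says that $U$ contains none of the finitely many socle lines. This holds exactly when a general functional vanishing on $U$ is non-zero on each of them.
\end{proof}

Now let $G$ be a vector bundle of rank $n$ with $\det G=N$, and let $f\in\Gamma(X,G)$ be a section with finite zero-scheme $Y$. Adding up the local Grothendieck residues, one obtains a functional
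\[
\Res_f:H^0\big(\OO_Y(K_X+N)\big)\lra\CC ,
\]
which is non-degenerate by local duality. On the other hand, for any line bundle $M$ one has the twisted Koszul resolution
\begin{equation}\label{Koszul}
0\lra\Lambda^nG^*\otimes M\lra\cdots\lra G^*\otimes M\lra M\lra\OO_Y(M)\lra0 .
\end{equation}
The composite of the resulting connecting homomorphisms is a map
\[
\delta:H^0\big(\OO_Y(M)\big)\lra H^n(X,M-N)=H^0(X,K_X+N-M)^* .
\]
The basic fact is the following; see \cite{GH}, or \cite[Lemma 1.3 and Appendix A]{EL}.

\begin{theorem}\label{Residue.Thm}
Up to a non-zero constant, $\delta(\tau)$ is the functional $h\mapsto\Res_f(\tau h)$. In particular, taking $M=\OO_X$ and $\tau=1$, the functional $\Res_f$ is a Cayley-Bacharach relation on $Y$ for $K_X+N$.
\end{theorem}

We use this to link $Z$ to a set that lies on a smooth divisor in a specified class.

\begin{proposition}\label{Linkage}
Let $\rho$ be a Cayley-Bacharach relation on $Z$ for $K_X+L$, and let $H$ be a sufficiently large multiple of an ample divisor. Then there are sections
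\[
f=(f_1,\ldots,f_n)\in\Gamma\big(X,\OO_X(H)^{\oplus n}\big)\ \ ,\ \ \tau\in\Gamma\big(X,\OO_X(nH-L)\big)
\]
with the following properties.
\begin{enumerate}
\item[(a)] $\Zeroes(f)=Z\sqcup W$, where $W$ is finite and reduced.
\item[(b)] $D=\Zeroes(\tau)$ is a smooth divisor that contains $W$ and is disjoint from $Z$.
\item[(c)] $\Res_f(\tau h)=\rho(h|Z)$ for every $h\in H^0\big(\OO_{Z\sqcup W}(K_X+L)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $H$ so positive that $I_Z(H)$ and $\OO_X\big((n-1)H-L\big)$ are globally generated, and that
\begin{equation}\label{Serre.Van}
H^i\big(X,(n-i)H-L\big)=0\ \ \text{ for }\ 1\le i\le n-1 .
\end{equation}
Let $f_1,\ldots,f_n$ be general sections of $I_Z(H)$. Since $I_Z$ is locally generated by $n$ elements, the $f_i$ generate it near $Z$ by Nakayama's lemma. Away from $Z$ they meet transversely by Bertini's theorem. This gives (a). Write
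\[
Y=Z\sqcup W\ \ ,\ \ G=\OO_X(H)^{\oplus n}\ \ ,\ \ M=nH-L .
\]

Since $\Res_f$ is non-degenerate, there is a unique $\tau_0\in H^0\big(\OO_Y(M)\big)$ that satisfies the identity in (c). It vanishes on $W$, and it is a unit along $Z$ because $\rho$ is non-degenerate. By hypothesis $\rho$ kills $H^0(X,K_X+L)$, so Theorem \ref{Residue.Thm} shows that $\delta(\tau_0)=0$.

We claim that $\tau_0$ extends to $X$. Put $S_0=I_Y(M)$, and for $1\le i\le n-1$ let $S_i$ be the kernel of the surjection $\Lambda^iG^*\otimes M\lra S_{i-1}$ in \eqref{Koszul}. Then $\delta$ is the composition
\[
H^0\big(\OO_Y(M)\big)\lra H^1(S_0)\lra H^2(S_1)\lra\cdots\lra H^n(S_{n-1}).
\]
By \eqref{Serre.Van} one has $H^i(\Lambda^iG^*\otimes M)=0$ for $1\le i\le n-1$, so every arrow after the first is injective. Hence $\tau_0$ maps to zero in $H^1\big(I_Y(M)\big)$, and it lifts to a section $\tau_1\in\Gamma(X,M)$.

Finally, $I_Y(M)$ is globally generated, being a quotient of $\OO_X(M-H)^{\oplus n}$. Therefore the space
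\[
\CC\cdot\tau_1\ +\ H^0\big(X,I_Y(M)\big)
\]
generates $I_W(M)$. The divisor of a general member is smooth off $W$ by Bertini's theorem, and it is smooth at each point of $W$ since there $I_W$ is the maximal ideal. After scaling, such a member $\tau$ restricts to $\tau_0$, and (b) and (c) follow.
\end{proof}

\section{The Converse Theorem}

We now prove the following refinement of Theorem \ref{Thm.A}.

\begin{theorem}\label{Converse.Precise}
Let $Z\subseteq X$ be a non-empty finite local complete intersection scheme, and let $\rho$ be a Cayley-Bacharach relation on $Z$ for $K_X+L$. Then there is a reduced finite set $T$ disjoint from $Z$, whose blowing-up $\mu:X'\lra X$ carries a vector bundle $E$ of rank $n$, an isomorphism $\det E\cong\mu^*L\otimes\OO_{X'}(F)$ and a section $s\in\Gamma(X',E)$ such that
\[
\Zeroes(s)=Z\ \ \text{ and }\ \ \Res_s=\rho .
\]
\end{theorem}

\noi As before $F$ is the exceptional divisor, and we identify $X'-F$ with $X-T$.

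\begin{proof}
Choose $G=\OO_X(H)^{\oplus n}$, $f$, $\tau$, $W$ and $D$ as in Proposition \ref{Linkage}. The argument has three steps.

\smallskip
\noi\textit{Step 1: A syzygy along $D$.} Contraction with $f$ defines a coherent sheaf on $D$:
\[
\mathcal{S}\ =\ \ker\big(G^*|D\lra\OO_D\big).
\]
Since $D$ misses $Z$, the section $f$ has no zeroes on $D-W$. So over this open set $\mathcal{S}$ is a sub-bundle of $G^*|D$ of rank $n-1$.

Near a point $w\in W$ we trivialize the line bundles involved. Then $f_1,\ldots,f_n$ are local coordinates on $X$, and we can write
\[
\tau=a_1f_1+\cdots+a_nf_n .
\]
The vector $a=(a_1,\ldots,a_n)$ restricts to a local section of $\mathcal{S}$. As $D$ is smooth, $a$ is non-zero in the fibre $G^*(w)$.

Fix a line bundle $P$ on $D$ such that $\mathcal{S}\otimes P$ is globally generated, and take a general section of this sheaf. We regard it as a homomorphism
\[
\lambda:G|D\lra P\ \ \text{ with }\ \ \lambda(f|D)=0 .
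\]
By the previous paragraph, $\lambda$ is surjective at each point of $W$. On the smooth $(n-1)$-fold $D-W$ it is a general member of a space of sections that generates a bundle of rank $n-1$. Hence it vanishes along a reduced finite set
\[
T\ \subseteq\ D-W ,
\]
and the image of $\lambda$ is $I_{T/D}\otimes P$.

\smallskip
\noi\textit{Step 2: The bundle.} Let $\mu:X'\lra X$ be the blowing-up of $T$. Because $D$ is smooth, its proper transform is $D'=\mu^*D-F$, and $D'$ is the blowing-up of $D$ along $T$. Thus $\lambda$ pulls back to a surjection onto a line bundle on $D'$, and we define $E$ by the exact sequence
\[
0\lra E\lra\mu^*G\lra\mu^*P\otimes\OO_{D'}(-F)\lra0 .
\]
Since $D'$ is a Cartier divisor, $E$ is locally free of rank $n$, and
\[
\det E\ =\ \mu^*\OO_X(nH)\otimes\OO_{X'}(-D').
\]
Multiplication by $\mu^*\tau$ identifies $\mu^*L\otimes\OO_{X'}(F)$ with this line bundle. Moreover $\lambda(f|D)=0$, so $\mu^*f$ is the image of a section $s\in\Gamma(X',E)$.

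\smallskip
\noi\textit{Step 3: The zeroes of $s$.} Wherever $\mu^*f$ is non-zero, so is $s$. Hence $s$ can vanish only along $Z\sqcup W$, near which $\mu$ is an isomorphism. In a neighborhood of $Z$ one has $E=G$ and $s=f$, so there the zero-scheme of $s$ is $Z$.

The essential point is that $s$ does not vanish at any $w\in W$. Lift $\lambda$ to a surjection $\tilde\lambda:G\lra\OO_X$ defined near $w$, and choose a local frame of $G$ in which $\tilde\lambda$ is the first coordinate. In this frame
\[
E\ =\ \tau\,\OO_X\oplus\OO_X^{\,n-1}\ \subseteq\ \OO_X^{\,n}\ =\ G\ \ ,\ \ f=(\tau g,\,g_2,\ldots,g_n),
\]
and in the corresponding frame of $E$ one has $s=(g,g_2,\ldots,g_n)$. Now $f$ vanishes simply at $w$, so its $n$ components form a system of local coordinates. In particular $\tau g\notin\frm_w^2$. But $\tau\in\frm_w$, and therefore $g(w)\ne0$. Thus $\Zeroes(s)=Z$.

It remains to compute the residue. Near $Z$ our identification $L\cong\det E=\det G$ is multiplication by $\tau$. So $\Res_s(h)$ is the sum over $Z$ of the local residues of $\tau h$ with respect to $f$. This equals $\rho(h)$ by Proposition \ref{Linkage}(c).
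\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.A}]
That (i) implies (ii) follows from Lemma \ref{Relation.Lemma} and Theorem \ref{Converse.Precise}. Conversely, in the situation of (ii) one has
\[
K_{X'}+\det E\ =\ \mu^*(K_X+L)+nF ,
\]
and so $H^0(X',K_{X'}+\det E)=H^0(X,K_X+L)$. Now apply Theorem \ref{Residue.Thm} on $X'$.
\end{proof}

\begin{remark}\textbf{(Surfaces).}
If $n=2$ then $D$ is a smooth curve, and the image $I_{T/D}\otimes P$ of $\lambda$ is already a line bundle. One can then make the elementary transformation on $X$ itself, and the resulting bundle has determinant $L$. This recovers the theorem of Griffiths and Harris quoted in the Introduction, without the Serre construction. \qed
\end{remark}

\begin{remark}\textbf{(Position of $T$).}
The set $T$ can be chosen to avoid any given proper closed subset $\Sigma\subseteq X$. Indeed, $D$ moves in a linear series with finite base locus, so we may suppose that $\dim(D\cap\Sigma)\le n-2$. A general section of a globally generated bundle of rank $n-1$ has no zeroes on a set of this dimension. \qed
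\end{remark}

\begin{example}\textbf{(Multiplier ideals).}
There is a similar converse for the linear series that occur in \cite{EL}. Let $\frb$ be an ideal whose zeroes are disjoint from $Z$, and suppose that $Z$ has the Cayley-Bacharach property with respect to the sections of $\OO_X(K_X+L)\otimes\JJ(\frb^n)$. Take a log resolution $\nu:X_1\lra X$ that is an isomorphism near $Z$, with $\frb\cdot\OO_{X_1}=\OO_{X_1}(-B)$. The series in question is the complete series $|K_{X_1}+\nu^*L-nB|$, so Theorem \ref{Converse.Precise} applies on $X_1$. Hence on some birational model of $X$, the scheme $Z$ is cut out by a section of a rank $n$ bundle whose adjoint series is the given one. \qed
\end{example}

\section{Degeneracy Loci with Excess}

This section is concerned with Theorem \ref{Thm.B}, and we keep the notation introduced before its statement. Write
\[
\mathbf{S}(V)=S^{\ell-k}(\Lambda^kV)\ \ ,\ \ \Lambda_z=(\det C_z)^{\otimes(\ell-k)} .
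\]
Note that $u$ does have rank exactly $r$ at each $z\in Z$. For otherwise its $(r+1)\times(r+1)$ minors would lie in $\frm_z^2$, whereas they generate $\frm_z$. Thus $\Lambda_z$ is a one-dimensional quotient of the fibre of $\mathbf{S}(V)$ at $z$, and a section $\phi$ of $\OO_X(K_X+L)\otimes\mathbf{S}(V)$ has a value
\[
\phi[z]\ \in\ \OO_X(K_X+L)(z)\otimes\Lambda_z .
\]

We start with the case in which there is no excess.

\begin{lemma}\label{No.Excess}
Assume that $\frb=\OO_X$. Then there are non-zero functionals $\rho_z$ on the lines $\OO_X(K_X+L)(z)\otimes\Lambda_z$ such that
\[
\sum_{z\in Z}\rho_z\big(\phi[z]\big)=0\ \ \text{ for all }\ \phi\in H^0\big(\OO_X(K_X+L)\otimes\mathbf{S}(V)\big).
\]
\end{lemma}

\begin{proof}
Let $\pi:\mathbf{G}\lra X$ be the Grassmann bundle of rank $k$ quotients of $V$, with universal quotient $Q$. The composition $\pi^*E^*\lra\pi^*V\lra Q$ is a section $\sigma$ of $\pi^*E\otimes Q$, a bundle of rank $k(r+\ell)=n+kr=\dim\mathbf{G}$. It vanishes exactly at the points $[C_z]$ for $z\in Z$.

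These zeroes are simple. Indeed, near $z$ one can write $u=\mathrm{id}_r\oplus u_0$, where $u_0$ is a $k\times\ell$ matrix whose entries generate $\frm_z$. A quotient near $C_z$ is given by a matrix $(y\,|\,\mathrm{id}_k)$, and then $\sigma=(y\,|\,u_0)$.

Now
\begin{align*}
K_{\mathbf{G}}\ &=\ \pi^*(K_X+k\det V)-(r+k)\det Q,\\
\det(\pi^*E\otimes Q)\ &=\ \pi^*(k\det E)+(r+\ell)\det Q,
\end{align*}
and the sum of these is $\pi^*(K_X+L)+(\ell-k)\det Q$. Via the surjection $\pi^*\mathbf{S}(V)\lra(\det Q)^{\otimes(\ell-k)}$, each $\phi$ determines a section of this line bundle, whose value at $[C_z]$ is $\phi[z]$. It remains to apply Theorem \ref{Residue.Thm} to $\sigma$.
\end{proof}

In general, let $\frd_j$ be the ideal of $j\times j$ minors of $u$. For $j\le r$ its zeroes are contained in those of $\frb$. Choose a common log resolution $\mu:X'\lra X$ of $\frd_1,\ldots,\frd_r$ and $\frb$ that is an isomorphism over the complement of $\Zeroes(\frb)$, and write
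\[
\frd_r\cdot\OO_{X'}=\OO_{X'}(-B_r)\ \ ,\ \ \frb\cdot\OO_{X'}=\OO_{X'}(-B),
\]
with $B_r=0$ if $r=0$. We define
\[
\JJ(u)\ =\ \mu_*\OO_{X'}\big(K_{X'/X}-nB+(n-k)B_r\big).
\]
This is an ideal sheaf since $B_r\le B$, and it is trivial near $Z$. By definition $\JJ(\frb^n)=\mu_*\OO_{X'}(K_{X'/X}-nB)$ (see \cite[Chapter 9]{PAG}), and therefore
\begin{equation}\label{Inclusion}
\JJ(\frb^n)\ \subseteq\ \JJ(u).
\end{equation}

\begin{theorem}\label{Excess.Relation}
For arbitrary $\frb$, there are non-zero functionals $\rho_z$ such that
\[
\sum_{z\in Z}\rho_z\big(\phi[z]\big)=0\ \ \text{ for all }\ \phi\in H^0\big(\OO_X(K_X+L)\otimes\mathbf{S}(V)\otimes\JJ(u)\big).
\]
\end{theorem}

\begin{proof}
The plan is to shrink $\mu^*V$ until the excess degeneracy disappears.

We work first in the local ring of a point of $X'-Z$. There the $j\times j$ minors of $\mu^*u$ generate a non-zero principal ideal for each $j\le r+1$. If $a_1$ generates the ideal of entries, then $\mu^*u/a_1$ has a unit entry, so in suitable frames $\mu^*u=a_1(1\oplus u_1)$. The $j\times j$ minors of $u_1$ generate the same ideal as the $(j+1)\times(j+1)$ minors of $1\oplus u_1$, so we may repeat the process. We arrive at a normal form
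\begin{equation}\label{Normal.Form}
\mu^*u\ =\ \mathrm{diag}(a_1,\ldots,a_r)\ \oplus\ a_{r+1}\cdot v\ \ ,\ \ a_1\mid a_2\mid\cdots\mid a_{r+1},
\end{equation}
where $v$ is a $k\times\ell$ matrix with a unit entry. Here $a_1\cdots a_r$ is a local equation for $B_r$, and $a_{r+1}$ is a local equation for the effective divisor $\Delta=B-B_r$.

Now consider the subsheaf
\[
V'\ =\ \Image(\mu^*u)+\mu^*V(-\Delta)\ \subseteq\ \mu^*V .
\]
Near $Z$ it coincides with $\mu^*V$. Elsewhere, \eqref{Normal.Form} shows that locally
\[
V'\ =\ a_1\OO\oplus\cdots\oplus a_r\OO\oplus a_{r+1}\OO^{\,k}.
\]
Hence $V'$ is a vector bundle of rank $r+k$, with
\[
\det V'\ =\ \mu^*\det V-B_r-k\Delta .
\]
Moreover the induced map $u':\mu^*E^*\lra V'$ has the local form $\mathrm{id}_r\oplus v$ away from $Z$, and so it has rank $\ge r+1$ there. Thus the $(r+1)\times(r+1)$ minors of $u'$ define exactly $Z$. Lemma \ref{No.Excess} therefore applies to $u'$, with $L$ replaced by
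\[
L'\ =\ \mu^*L-kB_r-k^2\Delta .
\]

The inclusion $\mu^*V(-\Delta)\subseteq V'$ gives
\[
\mu^*\mathbf{S}(V)\big(-k(\ell-k)\Delta\big)\ \subseteq\ \mathbf{S}(V').
\]
Since $k\ell=n$, one has
\[
kB_r+k^2\Delta+k(\ell-k)\Delta\ =\ kB_r+n\Delta\ =\ nB-(n-k)B_r .
\]
So $\OO_{X'}(K_{X'}+L')\otimes\mathbf{S}(V')$ contains the sheaf
\[
\mu^*\big(\OO_X(K_X+L)\otimes\mathbf{S}(V)\big)\otimes\OO_{X'}\big(K_{X'/X}-nB+(n-k)B_r\big),
\]
and the two agree near $Z$. By the projection formula, the sections of the latter sheaf are the sections $\phi$ in the statement. The relation supplied by Lemma \ref{No.Excess} on $X'$ is therefore the one required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.B}]
The functionals $\rho_z$ define a perfect pairing between the vector spaces
\[
\bigoplus_{z\in Z_1}\OO_X(K_X+L-A)(z)\ \ \text{ and }\ \ \bigoplus_{z\in Z_1}\Lambda_z\otimes A(z).
\]
The image of $H^0\big(I_{Z_2}(K_X+L-A)\otimes\JJ(\frb^n)\big)$ in the first space has dimension $c_2$. The image of $H^0\big(\mathbf{S}(V)\otimes A\big)$ in the second has codimension $c_1$. If $h$ and $g$ are sections of these two sheaves, then by \eqref{Inclusion} we can apply Theorem \ref{Excess.Relation} to $\phi=hg$. Since $h$ vanishes on $Z_2$, this shows that the two images are orthogonal. Hence $c_2\le c_1$.
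\end{proof}

\noi The same argument proves Theorem \ref{Thm.B} with $\JJ(u)$ in place of $\JJ(\frb^n)$.

\begin{example}\textbf{(Determinantal hypersurfaces).}
If $k=\ell$ then $\mathbf{S}(V)=\OO_X$, and $Z$ has the Cayley-Bacharach property with respect to the sections of $\OO_X(K_X+L)\otimes\JJ(\frb^n)$. For instance, take a $d\times d$ matrix of linear forms on $\PP^4$ whose submaximal minors cut out scheme-theoretically the disjoint union of a smooth curve $C$ and a reduced finite set $Z$. Here $k=\ell=2$, $L=\OO_{\PP^4}(2d)$ and $\JJ(I_C^4)=I_C^2$. So a hypersurface of degree $2d-5$ that is singular along $C$ cannot miss exactly one point of $Z$. \qed
\end{example}

\begin{remark}\textbf{(The exponent).}
In general $\JJ(\frb^n)$ cannot be replaced in Theorem \ref{Thm.B} by $\JJ(\frb^c)$ with $c<n$. The Introduction of \cite{EL} gives three surfaces in $\PP^3$, cutting out a twisted cubic $C$ and a finite set, for which vanishing on $C$ does not suffice; and $I_C\subseteq\JJ(I_C^c)$ when $c<3$. Adding an identity block to the corresponding map $u$ gives an example of the same sort for every $r$. \qed
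\end{remark}

\end{document}
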